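# Production matrices, dual functionals, and Viennot's formula: a direct approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Sokal's theorem on the polynomials and linear functionals attached to a unit-lower-Hessenberg matrix by a single induction, with no preliminary theory of production matrices. The formulae of Viennot and Lima for orthogonal polynomials follow in a few lines. We then extend those formulae to arbitrary unit-lower-Hessenberg matrices, as Sokal requested.

**MSC codes:** 42C05 (Primary); 05A15, 15A15, 15A24 (Secondary).

## 1. Introduction

Our purpose is to shorten the path to the main theorem of Sokal [12, Theorem 3.8], which links $d$-orthogonal and multiple orthogonal polynomials with production matrices. We first describe the objects on the two sides of this link.

Monic polynomials $P_0,P_1,\ldots$ with $\deg P_n=n$ obey a recurrence $xP_n=\sum_k\pi_{nk}P_k$, whose matrix $\Pi$ is lower-Hessenberg. They also have dual functionals $\mathcal L_k$, characterized by $\mathcal L_k(P_n)=\delta_{kn}$. Orthogonal polynomials have a tridiagonal $\Pi$. Allowing $d$ subdiagonals leads to the $d$-orthogonal polynomials of Van Iseghem [13] and Maroni [9].

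In combinatorics, $\Pi$ is regarded as a production matrix [4]: its powers count weighted walks on $\mathbb N$. The generating function of the walks from $0$ to $0$ is a classical continued fraction when $\Pi$ is tridiagonal [5], and a branched one in general [10].

Sokal's theorem says that $\mathcal L_k(x^\ell P_n)$ is the weight of the $\ell$-step walks from $n$ to $k$, and it gives two expressions for $\mathcal L_k(x^\ell P_mP_n)$. Its ancestors are the combinatorial results of Viennot [15] for tridiagonal matrices and of Roblet [11] for banded ones. Sokal's proof is algebraic and starts from a similarity between $\Pi$ and the shift matrix. Verde-Star [14, Theorem 3.1] obtains the first assertion over $\mathbb C$ from the same similarity. This framework is also used by Lima [8] and He [6].

We instead substitute $\Pi$ for $x$ and read off the zeroth row. The resulting identity $e_0P_n(\Pi)=e_n$ is not new. It is the usual proof that a Jacobi matrix has a cyclic vector [1, Chapter 4], and the same operator viewpoint appears for banded Hessenberg matrices in the work of Kalyagin [7]. Our observation is that this identity suffices for the whole theorem, together with the correspondences that precede it in [12]. The earlier algebraic proofs are already short, so the gain lies in removing their prerequisites. The same method then gives a formula of the kind sought in [12, Open Problem 3.10].

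All coefficients lie in a commutative ring $R$ with $1\ne0$. Our proofs assume only elementary linear algebra over $R$. Statement numbers in [12] refer to the version of September 9, 2022.

Section 2 contains the definitions, and Section 3 proves the theorem. The remaining sections are consequences. Section 4 treats ordinary orthogonal polynomials, Section 5 extends Viennot's formula, and Section 6 treats multiple orthogonal polynomials. Section 7 works out an example.

## 2. Preliminaries

This section only fixes notation.

### 2.1 Production matrices

Infinite matrices are indexed by $\mathbb N=\{0,1,2,\ldots\}$. Those with finitely many nonzero entries in each row form an associative $R$-algebra. We write $e_n$ for the $n$th unit row vector, so that $e_nM$ is row $n$ of $M$.

Fix a ***unit-lower-Hessenberg*** matrix $\Pi=(\pi_{nk})$: thus $\pi_{n,n+1}=1$, and $\pi_{nk}=0$ for $k>n+1$. It is ***$(d,1)$-banded*** if also $\pi_{nk}=0$ for $k<n-d$. Its ***output matrix*** $\mathcal O(\Pi)$ has entries $\mathcal O(\Pi)_{nk}=(\Pi^n)_{0k}$.

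### 2.2 Monic polynomials and their dual functionals

Define $P_0=1$ and
$$
P_{n+1}=xP_n-\sum_{j=0}^n\pi_{nj}P_j. \tag{2.1}
$$
Then $P_n$ is monic of degree $n$, so these polynomials form a basis of $R[x]$. Every sequence of monic polynomials of degrees $0,1,2,\ldots$ comes from exactly one $\Pi$, found by expanding $xP_n$ in that sequence.

The ***dual functionals*** $\mathcal L_k\colon R[x]\to R$ are the coordinates in this basis: $f=\sum_k\mathcal L_k(f)P_k$. In particular, $\mathcal L_k(f)=0$ for $k>\deg f$.

The ***coefficient matrix*** $B=(b_{nj})$ and the ***moment matrix*** $A=(a_{nk})$ are defined by
$$
P_n=\sum_jb_{nj}x^j,\qquad a_{nk}=\mathcal L_k(x^n).
$$

## 3. Expectation values as matrix entries

Here is Sokal's theorem. We include the identity $A=\mathcal O(\Pi)$, which in [12] is established beforehand.

**Theorem 3.1 (Expectation values of products [12, Theorem 3.8]).** *Let $q\in R[x]$ and $k,\ell,m,n\ge0$. Then:*

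*(a) $\mathcal L_k(q)=q(\Pi)_{0k}$. In particular, $A=\mathcal O(\Pi)$.*

*(b) $\mathcal L_k(qP_n)=q(\Pi)_{nk}$. In particular, $\mathcal L_k(x^\ell P_n)=(\Pi^\ell)_{nk}$.*

*(c) If $(H_k^{(\ell)})_{ij}=a_{i+j+\ell,k}=(\Pi^{i+j+\ell})_{0k}$, then*
$$
\mathcal L_k(x^\ell P_mP_n)=\sum_{j=0}^mb_{mj}(\Pi^{j+\ell})_{nk}=\bigl(BH_k^{(\ell)}B^{\mathrm T}\bigr)_{mn}.
$$

**Proof.** Reading row $n$ of $\Pi$ gives
$$
e_{n+1}=e_n\Pi-\sum_{j=0}^n\pi_{nj}e_j.
$$
By (2.1), the vectors $e_0P_n(\Pi)$ obey this same recurrence, and they too start at $e_0$. Hence
$$
e_0P_n(\Pi)=e_n. \tag{3.1}
$$
The two sides of (a) therefore agree on the basis $(P_n)$, which proves (a). It follows that
$$
\mathcal L_k(P_nq)=\bigl(e_0P_n(\Pi)\,q(\Pi)\bigr)_k=\bigl(e_n\,q(\Pi)\bigr)_k, \tag{3.2}
$$
which is (b). Taking $q=x^\ell P_m=\sum_jb_{mj}x^{j+\ell}$ gives the first expression in (c). Expanding both $P_m$ and $P_n$ in powers of $x$ gives $\sum_{i,j}b_{mi}\,a_{i+j+\ell,k}\,b_{nj}$, which is the second. $\square$

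**Remarks.** 1. The matrices $A$ and $B$ convert between the bases $(x^n)$ and $(P_n)$ in opposite directions. So (a) also gives $B=\mathcal O(\Pi)^{-1}$, the correspondence of [12, Section 3.5].

2. Let $\Delta$ be the shift matrix. The proof of (a) and (b) in [12] has four stages:

   - The relation $\Delta\,\mathcal O(\Pi)=\mathcal O(\Pi)\,\Pi$ is inverted to give a bijection between production and output matrices (Section 2.2 there).
   - Duality is translated into $BA=I$ (Proposition 3.1).
   - The recurrence is translated into $B\Delta=\Pi B$ (Proposition 3.2).
   - The recurrence is iterated, and $\mathcal L_k$ is applied.

   Verde-Star likewise constructs a similarity with $\Delta$ and transports polynomials through it. Our proof uses no shift matrix, inverse or similarity. The expansions in (c) are the same as Sokal's.

3. If the first three stages are granted, then (3.1) merely restates $B\,\mathcal O(\Pi)=I$, and the single line (3.2) replaces the iteration. Conversely, the case $n=0$ of the fourth stage yields (a), although it is not used that way in [12]. This redundancy explains why one induction is enough. $\blacksquare$

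We also recover [12, Corollary 3.9].

**Corollary 3.2 (Vanishing of expectation values).** *The quantity $\mathcal L_k(x^\ell P_mP_n)$ is zero for $k>\ell+m+n$. If $\Pi$ is $(d,1)$-banded, it is also zero for $k<n-d(\ell+m)$ and for $k<m-d(\ell+n)$. Conversely, $\Pi$ is $(d,1)$-banded if $\mathcal L_k(xP_n)=0$ for all $k<n-d$.*

**Proof.** The first assertion holds by degree. In the banded case $(\Pi^s)_{nk}=0$ for $k<n-ds$, so the second follows from Theorem 3.1(c) and the symmetry in $m,n$. The converse follows from $\mathcal L_k(xP_n)=\pi_{nk}$. $\square$

For $m=0$ and $k<d$, the banded case gives the $d$-orthogonality relations $\mathcal L_k(x^\ell P_n)=0$ for $n>d\ell+k$.

## 4. Application to ordinary orthogonal polynomials

When $\Pi$ is tridiagonal, put $\beta_n=\pi_{n,n-1}$ and $h_n=\beta_1\cdots\beta_n$, with $h_0=1$. Formula (4.2) below is Viennot's [15, Proposition I.17]. The other two are Lima's extension of it [12, Proposition 3.7], with denominators cleared.

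**Proposition 4.1 (Formulae of Viennot and Lima).** *If $\Pi$ is tridiagonal, then for every $q\in R[x]$,*
$$
\mathcal L_0(qP_n)=h_n\,\mathcal L_n(q), \tag{4.1}
$$
$$
\mathcal L_0(qP_mP_n)=h_n\,q(\Pi)_{mn}, \tag{4.2}
$$
$$
h_k\,\mathcal L_k(qP_mP_n)=h_n\bigl(q(\Pi)P_k(\Pi)\bigr)_{mn}. \tag{4.3}
$$

**Proof.** Let $D=\operatorname{diag}(h_0,h_1,\ldots)$. Since $h_{n+1}=\beta_{n+1}h_n$, we have $\Pi D=D\Pi^{\mathrm T}$, and hence $q(\Pi)D=Dq(\Pi)^{\mathrm T}$. The $(n,0)$ entry reads $q(\Pi)_{n0}=h_nq(\Pi)_{0n}$, which is (4.1) by Theorem 3.1. Replacing $q$ by $qP_m$ and using Theorem 3.1(b) gives (4.2). By these two formulae, both sides of (4.3) equal $\mathcal L_0(qP_kP_mP_n)$. $\square$

**Remark.** The symmetry of $\Pi D$ is classical. In [12, Section 2.3] it serves to factorize the Hankel matrix of moments, from which (4.2) is later deduced. Theorem 3.1 makes that factorization unnecessary. $\blacksquare$

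## 5. Viennot's formula for a Hessenberg matrix

Sokal [12, Open Problem 3.10] asks for a general expression for $\mathcal L_k(x^\ell P_mP_n)$ that has the shape of (4.2)–(4.3) and specializes to them. Theorem 3.1(b) gives at once
$$
\mathcal L_k(qP_mP_n)=\bigl(q(\Pi)P_n(\Pi)\bigr)_{mk}, \tag{5.1}
$$
which is essentially Verde-Star's linearization formula [14, Corollary 3.1]. For $k<n$, however, (5.1) conceals the factor $\beta_{k+1}\cdots\beta_n$ that is present in the tridiagonal case. We now find what replaces it.

Fix $0\le k<n$, and let $\Pi_n=(\pi_{ij})_{0\le i,j<n}$. For $i\ge n$, let $Q_i=Q_i^{(n,k)}(x)$ be the determinant of $xI-\Pi_n$ after row $k$ has been replaced by $(\pi_{i0},\ldots,\pi_{i,n-1})$.

**Theorem 5.1 (Hessenberg version of Viennot's formula).** *For $0\le k<n$, $m\ge0$ and $q\in R[x]$,*
$$
\mathcal L_k(qP_mP_n)=\sum_{i\ge n}\bigl(q(\Pi)\,Q_i(\Pi)\bigr)_{mi}, \tag{5.2}
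$$
*with only finitely many nonzero terms. Moreover:*

*(a) If $\Pi$ is $(d,1)$-banded, only the $d$ terms $n\le i<n+d$ can contribute.*

*(b) If $\Pi$ is tridiagonal, the one remaining term has $Q_n=\beta_{k+1}\cdots\beta_n\,P_k$.*

**Proof.** Put $M=xI-\Pi_n$. We first check the known fact that $\det M=P_n$. By (2.1),
$$
M(P_0,\ldots,P_{n-1})^{\mathrm T}=(0,\ldots,0,P_n)^{\mathrm T}.
$$
Deleting the last row and first column of $M$ leaves a triangular matrix with diagonal entries $-1$, so the $(n-1,0)$ cofactor is $1$. Multiplying the display by the adjugate of $M$ and taking the top entry gives $\det M=P_n$.

Let $C_j$ be the $(k,j)$ cofactor of $M$. Expansion along row $k$ gives
$$
\sum_{j<n}(x\delta_{ij}-\pi_{ij})\,C_j=
\begin{cases}\delta_{ik}P_n&\text{if }i<n,\\ -Q_i&\text{if }i\ge n.\end{cases} \tag{5.3}
$$
Also, Theorem 3.1(a) shows that every polynomial $g$ satisfies
$$
\mathcal L_j(xg)=\bigl(g(\Pi)\,\Pi\bigr)_{0j}=\sum_i\pi_{ij}\,\mathcal L_i(g). \tag{5.4}
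$$
Multiply (5.3) by $f=qP_m$, apply $\mathcal L_i$, and sum over $i\ge0$. The sums are finite because all degrees are at most $n+\deg f$. The left side becomes
$$
\sum_{j<n}\Bigl[\mathcal L_j(xfC_j)-\sum_i\pi_{ij}\,\mathcal L_i(fC_j)\Bigr],
$$
which vanishes by (5.4). Thus $\mathcal L_k(fP_n)=\sum_{i\ge n}\mathcal L_i(qQ_iP_m)$, and Theorem 3.1(b) turns this into (5.2).

(a) For $i\ge n+d$, the replacement row is zero.

(b) Here $Q_n=\beta_nC_{n-1}$. Deleting row $k$ and column $n-1$ of $M$ leaves a block-triangular matrix. One diagonal block is $xI-\Pi_k$, with determinant $P_k$. The other is triangular with diagonal $-\beta_{k+1},\ldots,-\beta_{n-1}$. These $n-1-k$ minus signs cancel the cofactor sign $(-1)^{k+n-1}$, so $C_{n-1}=\beta_{k+1}\cdots\beta_{n-1}P_k$. $\square$

**Remarks.** 1. For tridiagonal $\Pi$, formula (5.2) is exactly (4.2) when $k=0$. For general $k<n$ it is (4.3) with $h_k$ cancelled, even if $h_k$ is a zero divisor.

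2. The remark after [12, Proposition 3.7] leaves open the meaning of dividing (4.3) by $h_k$ when $k>n$. Interchanging $k$ and $n$ in Theorem 5.1(b), and using (5.1) on both sides, gives
$$
\bigl(q(\Pi)P_k(\Pi)\bigr)_{mn}=\beta_{n+1}\cdots\beta_k\,\mathcal L_k(qP_mP_n)\qquad(k>n).
$$
So for indeterminate $\beta_i$ the division is exact, and the quotient is the polynomial (5.1).

3. The proof amounts to Cramer's rule for the recurrence (5.4). That recurrence is standard in the theory of $d$-orthogonality (cf. [9]), and adjugates of truncated Hessenberg matrices are familiar in spectral theory (see e.g. [3]). We do not know an earlier statement of (5.2). $\blacksquare$

## 6. Application to multiple orthogonal polynomials

Let $\Gamma_0,\Gamma_1,\ldots$ be any linear functionals. Put $\Gamma=(\Gamma_k(x^n))_{n,k\ge0}$ and $U=(u_{nk})$, where $u_{nk}=\Gamma_k(P_n)$. Theorem 3.1(a) says that $x^n=\sum_j(\Pi^n)_{0j}P_j$, and applying $\Gamma_k$ gives
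$$
\Gamma=\mathcal O(\Pi)\,U. \tag{6.1}
$$
The conditions $\Gamma_k(P_n)=0$ for $k<n$ mean that $U$ is upper-triangular. This recovers [12, Proposition 4.1].

Now fix functionals $\mathcal L^{(1)},\ldots,\mathcal L^{(r)}$. For $\mathbf n\in\mathbb N^r$, the ***type II polynomial*** $P_{\mathbf n}$ is monic of degree $n_1+\cdots+n_r$ and satisfies $\mathcal L^{(j)}(x^sP_{\mathbf n})=0$ for $0\le s<n_j$. We assume that the system is ***perfect***: for each $\mathbf n$, these linear equations for the non-leading coefficients have invertible determinant.

Take a path $\mathbf 0=\mathbf n_0,\mathbf n_1,\ldots$ in which each step raises one coordinate by $1$. Put $P_k=P_{\mathbf n_k}$, and let $\Pi$ be the recurrence matrix of this sequence. If the step leaving $\mathbf n_k$ raises coordinate $j$ from $s$ to $s+1$, set $\Gamma_k(f)=\mathcal L^{(j)}(x^sf)$. The ***stepline*** is the path that raises the coordinates $1,\ldots,r$ cyclically.

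**Proposition 6.1 (Production matrix along a path).** *For every such path, $\Gamma=\mathcal O(\Pi)U$, where $U$ is upper-triangular with invertible diagonal. For the stepline, $\Pi$ is $(r,1)$-banded.*

**Proof.** The orthogonality conditions make $U$ upper-triangular. Since $\mathcal O(\Pi)$ is unit-lower-triangular, (6.1) shows that the leading $N\times N$ minor of $\Gamma$ is $u_{00}\cdots u_{N-1,N-1}$. Up to sign, this is the determinant attached to $\mathbf n_N$. Hence every $u_{kk}$ is invertible.

On the stepline we have $\Gamma_k(xf)=\Gamma_{k+r}(f)$. For $k<n-r$ it follows that
$$
\sum_{j\le k}\pi_{nj}u_{jk}=\Gamma_k(xP_n)=\Gamma_{k+r}(P_n)=0,
$$
and induction on $k$ gives $\pi_{nk}=0$. $\square$

**Remarks.** 1. The stepline recurrence is classical, and deriving it from a triangular factorization is standard (see e.g. [2]).

2. In [12, Sections 2.1 and 6], bandedness is asserted for every path. This needs a restriction. Take $r=2$ and the path $(0,0),(1,0),(1,1),(1,2),\ldots$, so that $P_n=P_{(1,n-1)}$ for $n\ge1$. Then $\mathcal L^{(1)}(xP_n)=\pi_{n0}u_{00}$. If $\pi_{n0}$ vanished, $P_{(2,n-1)}+P_n$ would be a second type II polynomial of index $(2,n-1)$, contradicting perfectness. So $\pi_{n0}\ne0$ for all $n\ge1$, and $\Pi$ is not banded. Neither Theorem 3.1 nor (6.1) is affected. $\blacksquare$

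## 7. An example

### 7.1 Quadridiagonal production matrices

Let $\Pi$ be $(2,1)$-banded, and take $k=0$ in Theorem 5.1. Let $E_n(x)$ be the minor of $\Pi-xI$ on rows $1,\ldots,n$ and columns $0,\ldots,n-1$. Thus
$$
E_0=1,\qquad E_1=\pi_{10},\qquad E_2=\pi_{10}\pi_{21}+\pi_{20}(x-\pi_{11}).
$$
In the determinant $Q_i$, move the top row to the bottom and negate the other $n-1$ rows. The signs cancel, and we obtain $Q_n=E_n$ and $Q_{n+1}=\pi_{n+1,n-1}E_{n-1}$. Therefore, for $n\ge1$,
$$
\mathcal L_0(qP_mP_n)=\bigl(q(\Pi)E_n(\Pi)\bigr)_{mn}+\pi_{n+1,n-1}\bigl(q(\Pi)E_{n-1}(\Pi)\bigr)_{m,n+1}. \tag{7.1}
$$
If the second subdiagonal vanishes, then $E_n=h_n$ and (7.1) becomes (4.2). For $q=1$ and $m=n=2$, formula (7.1) reads
$$
\mathcal L_0(P_2^2)=\pi_{10}\pi_{21}+\pi_{20}(\pi_{22}-\pi_{11}). \tag{7.2}
$$

As a check, take the Bessel weights of [12, Section 7.1] with $a_1=a_2=1$. There $\mathcal L_0(x^n)=(n!)^2$ and
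$$
\pi_{nn}=3n^2+3n+1,\qquad \pi_{n,n-1}=3n^4,\qquad \pi_{n,n-2}=n^3(n-1)^3.
$$
Formula (7.2) gives $3\cdot48+8(19-7)=240$. Squaring $P_2=x^2-8x+4$ and inserting the moments gives $576-576+288-64+16=240$.

### 7.2 Final remarks

The minus sign in (7.2) shows that, beyond the tridiagonal case, $\mathcal L_0(P_mP_n)$ cannot be an unsigned sum of walk weights. Formula (5.2) has the shape and the specialization that Sokal asked for. It is not, however, manifestly symmetric in $m$ and $n$, and we do not claim that it is free of cancellation. We leave open the problem of finding a formula with both of these further properties.

## References

[1] N. I. Akhiezer, *The Classical Moment Problem and Some Related Questions in Analysis*, Oliver & Boyd, Edinburgh, 1965.

[2] C. Álvarez-Fernández, U. Fidalgo Prieto and M. Mañas, Multiple orthogonal polynomials of mixed type: Gauss–Borel factorization and the multi-component 2D Toda hierarchy, *Adv. Math.* **227** (2011), 1451–1525.

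[3] A. Branquinho, A. Foulquié-Moreno and M. Mañas, Oscillatory banded Hessenberg matrices, multiple orthogonal polynomials and random walks, arXiv:2203.13578.

[4] E. Deutsch, L. Ferrari and S. Rinaldi, Production matrices, *Adv. Appl. Math.* **34** (2005), 101–122.

[5] P. Flajolet, Combinatorial aspects of continued fractions, *Discrete Math.* **32** (1980), 125–161.

[6] T.-X. He, Production matrices and Riordan arrays for recursive, orthogonal, and $d$-orthogonal polynomial sequences, arXiv:2608.28834.

[7] V. Kaliaguine (Kalyagin), The operator moment problem, vector continued fractions and an explicit form of the Favard theorem for vector orthogonal polynomials, *J. Comput. Appl. Math.* **65** (1995), 181–193.

[8] H. Lima, Multiple orthogonal polynomials associated with branched continued fractions for ratios of hypergeometric series, arXiv:2208.03539.

[9] P. Maroni, L'orthogonalité et les récurrences de polynômes d'ordre supérieur à deux, *Ann. Fac. Sci. Toulouse Math.* (5) **10** (1989), 105–139.

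[10] M. Pétréolle, A. D. Sokal and B.-X. Zhu, Lattice paths and branched continued fractions: An infinite sequence of generalizations of the Stieltjes–Rogers and Thron–Rogers polynomials, with coefficientwise Hankel-total positivity, arXiv:1807.03271.

[11] E. Roblet, *Une interprétation combinatoire des approximants de Padé*, thesis, Université Bordeaux I, 1994.

[12] A. D. Sokal, Multiple orthogonal polynomials, $d$-orthogonal polynomials, production matrices, and branched continued fractions, arXiv:2204.11528.

[13] J. Van Iseghem, Vector orthogonal relations. Vector QD-algorithm, *J. Comput. Appl. Math.* **19** (1987), 141–150.

[14] L. Verde-Star, Linearization and connection coefficients of polynomial sequences: A matrix approach, arXiv:2304.13248.

[15] G. Viennot, *Une théorie combinatoire des polynômes orthogonaux généraux*, lecture notes, Université du Québec à Montréal, 1983.
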